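\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Galt}{G_{\mathrm{alt}}}
\newcommand{\Gobs}{G_{\mathrm{obs}}}

\title{Short Proofs of Lower Bounds for Shortcut Sets, Additive Spanners
and Emulators via a Sum of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lu, Vassilevska Williams, Wein and Xu proved that $O(n)$-size spanners can
require additive stretch $\Omega(n^{2/21})$, that $O(n)$-size emulators can
require additive stretch $\Omega(n^{1/16})$, and that $O(m)$-size shortcut
sets can leave diameter $\Omega(n^{1/8})$. We give a short, self-contained
proof of all three results, with the larger exponents $1/10$, $1/12$ and
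$2/15$. It uses one explicit family of layered graphs, one identity for a sum
of squares, and double counting.

Spanners and emulators are handled by a single lemma, which allows critical
paths to share consecutive edges. As a result, our emulator bound also exceeds
$\Omega(n^{1/14})$, the best earlier bound that we know of.
\end{abstract}

\section{Introduction}\label{sec:intro}

How few edges are needed to approximate the distances of a graph, and how many
must be added to a directed graph to make its paths short? With a linear
budget of edges, both tasks run into polynomial lower bounds. This paper gives
a short common proof of these barriers.

\paragraph{Additive Spanners and Emulators.}
Let $G$ be an undirected unweighted graph on $n$ vertices. An \emph{emulator}
of $G$ with \emph{additive stretch} $\beta$ is a weighted graph $H$ on the
same vertices such that
\[
  \dist_G(u,v)\le \dist_H(u,v)\le \dist_G(u,v)+\beta
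  \qquad\text{for all } u,v.
\]
If $H$ is a subgraph of $G$, it is called a \emph{spanner}. With $O(n)$ edges,
stretch $O(n^{0.403})$ is always achievable by spanners \cite{TZ23}, and
stretch $O(n^{0.191})$ by emulators \cite{Hop24}. Polynomial lower bounds
began with Abboud and Bodwin \cite{AB17}. Table~\ref{tab:bounds} traces their
development.

\paragraph{Shortcut Sets.}
A \emph{shortcut set} for a directed graph is a set of new edges $(u,v)$, each
with $v$ already reachable from $u$. Its purpose is to reduce the
\emph{diameter}, the largest finite distance. Thorup \cite{Tho92} conjectured
that a graph with $m$ edges can be given polylogarithmic diameter by $m$
shortcuts, and Hesse \cite{Hes03} disproved this. The last column of
Table~\ref{tab:bounds} lists lower bounds for $O(m)$ shortcuts.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
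\textbf{Citation} & \textbf{Spanners} & \textbf{Emulators} & \textbf{Shortcuts}\\
\hline
Hesse \cite{Hes03} & & & $1/17$\\
Abboud, Bodwin \cite{AB17} & $1/22$ & $1/22$ & \\
Huang, Pettie \cite{HP18} & $1/11$ & $1/18$ & $1/11$\\
Lu, Vassilevska Williams, Wein, Xu \cite{LVWX22} & $2/21$ & $1/16$ & $1/8$\\
Bodwin, Hoppenworth \cite{BH22} & $1/7$ & & \\
Vassilevska Williams, Xu, Xu \cite{VXX24} & & & $1/5$\\
Bodwin et al.\ \cite{BHVWX24} & $\mathbf{3/17}$ & $1/14$ & \\
Hoppenworth, Xu, Xu \cite{HXX25} & & & $\mathbf{2/9}$\\
\hline\hline
This paper & $1/10$ & $\mathbf{1/12}$ & $2/15$\\
\hline
\end{tabular}
\caption{Exponents of $n$ in lower bounds for $O(n)$-size spanners,
$O(n)$-size emulators and $O(m)$-size shortcut sets. The largest in each
column is in bold.}
\label{tab:bounds}
\end{table}

\paragraph{Lower Bound Constructions.}
The usual starting point is a graph with many long \emph{critical paths}, each
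the only path between its endpoints, no two of which overlap much. The
\emph{alternation product} \cite{Hes03,AB17} multiplies the number of such
paths by interleaving several copies of a base graph. The \emph{obstacle
product} \cite{AB17} turns the result into a hard instance for spanners and
emulators. We work within this framework.

Lu et al.\ \cite{LVWX22} build their base graph from the B\'ar\'any--Larman
theorem on lattice points in a ball \cite{BL98}. They save space by letting
neighboring factors of the product share a coordinate. The price is a
concavity argument that separates the factors again, carried out once for two
factors and once for three.

Later papers obtain higher exponents with explicit vectors but a more involved
analysis. The shortcut bound of \cite{VXX24} uses a bit-reversal permutation,
overlap estimates at every scale, and a potential function. The spanner and
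emulator bounds of \cite{BHVWX24} use an unlayered graph, in which the
convexity argument must also account for backward steps.

Our graph is closest to these last two works. The vectors $(x,0,x^2)$ and
$(0,y,y^2)$ appear in \cite{BHVWX24}, where they are extracted from
\cite{VXX24}. With two factors, our graph is a layered version of the outer
graph of \cite{BHVWX24}. Using a sum of squares to force equal steps goes back
to Behrend \cite{Beh46}. Our contributions are the reduction of all three
bounds to the short argument below, and the use of overlapping critical paths
for emulators.

\subsection{Results}

In the next three theorems $C$ is any positive integer, and the constants
hidden by $\Omega$ are absolute.

\begin{theorem}[Spanners]\label{thm:spanner}
For infinitely many $n$, some undirected $n$-vertex graph forces every spanner
with at most $Cn$ edges to have additive stretch $\Omega(n^{1/10}/C^{1/2})$.
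\end{theorem}

\begin{theorem}[Emulators]\label{thm:emulator}
For infinitely many $n$, some undirected $n$-vertex graph forces every
emulator with at most $Cn$ edges to have additive stretch
$\Omega(n^{1/12}/C^{1/2})$.
\end{theorem}

\begin{theorem}[Shortcuts]\label{thm:shortcut}
For infinitely many $n$, some directed graph with $n$ vertices and $m$ edges
has diameter $\Omega(n^{2/15}/C^{1/3})$ after the addition of any $Cm$
shortcuts.
\end{theorem}

These imply the three lower bounds of \cite{LVWX22}. Section~\ref{sec:conclusion}
notes that one may also take every large $n$, and graphs that do not depend on
$C$. For spanners and shortcuts we claim only a simpler proof, since higher
exponents are known. Theorem~\ref{thm:emulator} is, to our knowledge, a new
bound. The proofs use no outside results, and all three rest on the following
graph.

\begin{theorem}[Properties of $\Galt$]\label{thm:alt}
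Let $L\ge d\ge 2$ and $r\ge1$ be integers, and put $N=L^{d+1}r^{d+2}$. There
is a directed graph $\Galt(d,L,r)$ with layers $0,\dots,L$, whose edges go
from one layer to the next, and a set of critical paths from layer $0$ to
layer $L$, such that:
\begin{enumerate}
\item There are $(L+1)N$ vertices, $LrN$ edges and $r^dN$ critical paths.
\item Each critical path is the only walk with at most $L$ edges between its
endpoints, even if directions are ignored.
\item For $1\le j\le d$, each directed path with $j$ edges lies on exactly
$r^{d-j}$ critical paths.
\end{enumerate}
\end{theorem}

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim}
fixes terminology. Section~\ref{sec:alt} proves Theorem~\ref{thm:alt}.
Shortcuts are treated in Section~\ref{sec:shortcut}, and spanners and
emulators in Section~\ref{sec:additive}. Section~\ref{sec:conclusion}
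discusses the parameters.

\section{Technical Overview}\label{sec:overview}

\paragraph{Counters and a Checksum.}
A vertex of $\Galt$ stores $d$ counters and one checksum. The counters take
turns: a step adds a number $y<r$ to the current counter and adds $y^2$ to the
checksum. A critical path gives each counter the same increment at every turn.
Among all ways of reaching the same counter values, this is the only one that
minimizes the sum of squares, so the checksum identifies the path. Since all
counters share the one checksum, the proof is the same for every $d$.

\paragraph{Overlapping Paths for Emulators.}
The obstacle product replaces the edges of $\Galt$ by long \emph{wires}, and
joins wires that meet by single edges called \emph{links}. It has about
$L^2rN$ vertices, and its critical paths use about $Lr^2N$ links. A spanner of
small stretch must keep a constant fraction of these links, which is too many
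once $r$ is a large multiple of $L$.

An emulator has a second option: it can spend one edge on each of the $r^dN$
critical paths. For $d=2$ this is cheaper by a factor of $L$, and for $d=3$
the saving disappears. Lu et al.\ set their threefold product aside for
emulators because its critical paths share two-edge subpaths. We show that
this sharing is harmless. Each link serves $r$ times as many paths, but there
are also $r$ times as many paths to serve.

\section{Preliminaries}\label{sec:prelim}

A \emph{walk} may repeat vertices, while a \emph{path} may not. For each
shortcut or emulator edge $uv$, fix a shortest path from $u$ to $v$ in the
original graph and call it the \emph{route} of $uv$. An edge of the original
graph is its own route. Replacing each edge of a path by its route gives a
walk in the original graph with the same endpoints, the \emph{expansion} of
the path. An emulator edge $uv$ has weight at least
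$\dist_H(u,v)\ge\dist_G(u,v)$, so expanding a path of an emulator does not
increase its length.

\section{The Alternation Product Graph}\label{sec:alt}

\paragraph{Construction of $\Galt$.}
Let $A=(\Z/Lr\Z)^d\times\Z/Lr^2\Z$, so that $|A|=N$. The first $d$
coordinates are the \emph{counters}, numbered $0,\dots,d-1$, and the last is
the \emph{checksum}.
\begin{itemize}
\item \textbf{Vertices.} Layer $i$ consists of the pairs $(i,a)$ with
$a\in A$, for $0\le i\le L$.
\item \textbf{Edges.} For $i<L$ and each \emph{label} $y\in\{0,\dots,r-1\}$,
there is an edge from $(i,a)$ to $(i+1,a')$, where $a'$ is obtained from $a$
by adding $y$ to counter $i\bmod d$ and $y^2$ to the checksum.
\item \textbf{Critical paths.} For each $a\in A$ and
$x=(x_0,\dots,x_{d-1})\in\{0,\dots,r-1\}^d$, the path $\pi(a,x)$ starts at
$(0,a)$ and leaves each layer $i<L$ by the edge with label $x_{i\bmod d}$.
\end{itemize}

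\paragraph{Properties of $\Galt$.}
Different labels lead to different vertices, and $L\ge d$, so the counts in
part~1 of Theorem~\ref{thm:alt} are immediate. Two claims give the other
parts.

\begin{claim}\label{claim:unique}
Even if directions are ignored, $\pi(a,x)$ is the only walk with at most $L$
edges between its endpoints.
\end{claim}

\begin{proof}
Such a walk goes from layer $0$ to layer $L$, so it has exactly $L$ edges, all
taken forward. Let $y_0,\dots,y_{L-1}$ be its labels, and let
$z_i=x_{i\bmod d}$ be the labels of $\pi(a,x)$. Comparing final counters and
checksums gives
\[
  \sum_{i\equiv j\ (\mathrm{mod}\ d)} y_i
  =\sum_{i\equiv j\ (\mathrm{mod}\ d)} z_i \quad (0\le j<d),
  \qquad\qquad \sum_i y_i^2=\sum_i z_i^2 .
\]
These hold over $\Z$, because each sum is nonnegative and smaller than the
relevant modulus. Multiplying the $j$th counter equation by $x_j$ and adding
gives $\sum_i y_iz_i=\sum_i z_i^2$. Therefore
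\[
  \sum_i (y_i-z_i)^2=\sum_i y_i^2-2\sum_i y_iz_i+\sum_i z_i^2=0 .
  \qedhere
\]
\end{proof}

\begin{claim}\label{claim:overlap}
A directed path with $j$ edges, $1\le j\le d$, lies on exactly $r^{d-j}$
critical paths.
\end{claim}

\begin{proof}
Its labels prescribe $j$ different entries of $x$. For each choice of the
other $d-j$ entries, exactly one $a\in A$ makes $\pi(a,x)$ pass through its
first vertex.
\end{proof}

\section{Application to Shortcuts}\label{sec:shortcut}

The following pigeonhole argument is essentially Hesse's \cite{Hes03}.

\begin{lemma}\label{lem:shortcut}
After fewer than $r^dN$ shortcuts are added to $\Galt$, its diameter is at
least $L/(d-1)$.
\end{lemma}

\begin{proof}
By Claim~\ref{claim:overlap}, a route with at least $d$ edges lies on at most
one critical path. So some critical path $\pi$ contains no such route. By
Claim~\ref{claim:unique}, every path between the endpoints of $\pi$ in the
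augmented graph expands to $\pi$. Each of its edges therefore advances at most
$d-1$ layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shortcut}]
Take $d=3$, any $L\ge3$, and $r=\lfloor\sqrt{CL}\rfloor+1$. Then
$Cm=CLrN<r^3N$, so the diameter stays at least $L/2$. The number of vertices
is $n=(L+1)L^4r^5=\Theta(C^{5/2}L^{15/2})$.
\end{proof}

\section{Applications to Additive Spanners and Emulators}\label{sec:additive}

\subsection{The Obstacle Product Graph}

The undirected graph $\Gobs$ is obtained from $\Galt$ in two steps, following
\cite{AB17}.
\begin{itemize}
\item \textbf{Wires.} For each edge $e=uv$ of $\Galt$, take a new path with
$2L$ edges, the \emph{wire} of $e$. Its two ends are the \emph{ports} $(e,u)$
and $(e,v)$. Different wires are vertex-disjoint.
\item \textbf{Links.} For each vertex $v$ of $\Galt$, join all ports of the
form $(e,v)$ into a clique $K_v$. The edges of these cliques are \emph{links}.
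\end{itemize}
The number of vertices of $\Gobs$ is
\begin{equation}\label{eq:n}
  n=(2L+1)LrN\le 3L^2rN, \qquad\text{so}\qquad n=\Theta\bigl((Lr)^{d+3}\bigr).
\end{equation}

Let $\pi$ be a critical path, with vertices $v_0,\dots,v_L$ and edges
$e_1,\dots,e_L$. Put $s_\pi=(e_1,v_0)$ and $t_\pi=(e_L,v_L)$. The \emph{links
of $\pi$} are the $L-1$ links joining $(e_i,v_i)$ to $(e_{i+1},v_i)$. Together
with the wires of $e_1,\dots,e_L$, they form a path from $s_\pi$ to $t_\pi$ of
length $2L^2+L-1$. A link of $\pi$ specifies two consecutive edges of $\pi$,
so by Claim~\ref{claim:overlap} each link belongs to at most $r^{d-2}$
critical paths.

Cut a walk between two ports at each of its visits to a port. Every piece is a
link, or an excursion into a wire that returns to the same port, or a
\emph{crossing} of a wire from one port to the other.

\begin{lemma}\label{lem:walk}
Let $W$ be a walk from $s_\pi$ to $t_\pi$ of length at most
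$\dist_{\Gobs}(s_\pi,t_\pi)+(L-1)/2$. Then the wires crossed by $W$ are those
of $e_1,\dots,e_L$, in this order, and $W$ contains at least $(L-1)/2$ links
of $\pi$.
\end{lemma}

\begin{proof}
We have $|W|\le 2L^2+\frac32(L-1)<2L(L+1)$. A crossing takes at least $2L$
edges, so $W$ makes at most $L$ crossings. Only a crossing moves $W$ from one
clique to another, so the crossings trace a walk from $v_0$ to $v_L$ in
$\Galt$, with directions ignored. By Claim~\ref{claim:unique}, this walk is
$\pi$.

Between crossings $i$ and $i+1$, the walk $W$ goes from $(e_i,v_i)$ to
$(e_{i+1},v_i)$. This takes at least one edge, and at least two unless it uses
the link between these ports. If $W$ misses $b$ links of $\pi$, then
$|W|\ge 2L^2+(L-1)+b$. Hence $b\le(L-1)/2$.
\end{proof}

The next lemma serves both applications. It refines the expansion of an
emulator into a spanner used in \cite{HP18,LVWX22}. Call an emulator edge
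\emph{heavy} if its route contains more than $d$ links, and \emph{light}
otherwise.

\begin{lemma}\label{lem:size}
Let $H$ be an emulator of $\Gobs$ with additive stretch at most $(L-1)/2$ and
at most $r^dN/2$ heavy edges. Then $|E(H)|\ge \dfrac{r}{24dL}\,n$.
\end{lemma}

\begin{proof}
For each critical path $\pi$, choose a shortest path from $s_\pi$ to $t_\pi$
in $H$, and let $W_\pi$ be its expansion. Lemma~\ref{lem:walk} applies to
$W_\pi$.

\emph{A heavy edge is used for at most one $\pi$.} A route is a shortest path,
so it never takes two links in a row, as they would lie in one clique. Between
two successive links it therefore crosses one whole wire. Thus the route of a
heavy edge crosses $d$ wires in succession. If this route is part of $W_\pi$,
then by Lemma~\ref{lem:walk} these wires come from $d$ consecutive edges of
$\pi$. By Claim~\ref{claim:overlap}, they determine $\pi$.

\emph{The light edges must supply many links.} By the previous paragraph, at
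least $r^dN/2$ critical paths use only light edges. Each of them has at least
$(L-1)/2$ of its links on light routes. The light routes contain at most
$d\,|E(H)|$ links in all, and each link belongs to at most $r^{d-2}$ critical
paths. So
\[
  d\,|E(H)|\cdot r^{d-2}\ \ge\ \frac{r^dN}{2}\cdot\frac{L-1}{2}.
\]
Since $L-1\ge L/2$, we get $|E(H)|\ge Lr^2N/(8d)$, and \eqref{eq:n} completes
the proof.
\end{proof}

For both applications, take any $L\ge3$ and set $r=100CL$. When $d\le3$, the
conclusion of Lemma~\ref{lem:size} then gives $|E(H)|>Cn$.

\subsection{Application to Additive Spanners}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Take $d=2$, so that $n=\Theta(C^5L^{10})$ by \eqref{eq:n}. Every edge of a
spanner is its own route, so none is heavy. By Lemma~\ref{lem:size}, a spanner
with at most $Cn$ edges has stretch greater than
$(L-1)/2=\Omega(n^{1/10}/C^{1/2})$.
\end{proof}

\subsection{Application to Additive Emulators}

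\begin{proof}[Proof of Theorem~\ref{thm:emulator}]
Take $d=3$, so that $n=\Theta(C^6L^{12})$ by \eqref{eq:n}. An emulator with at
most $Cn$ edges has at most $Cn\le 3CL^2rN\le r^3N/2$ heavy edges. By
Lemma~\ref{lem:size}, its stretch is greater than
$(L-1)/2=\Omega(n^{1/12}/C^{1/2})$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{One Family for All Constants.}
The proofs allow $C$ to depend on $L$. Taking $C=\lceil\log L\rceil$ gives one
family of graphs per problem that defeats every linear budget, and it loses
only a logarithmic factor in the bounds. Increasing $L$ by one multiplies $n$
by a bounded factor, so padding with isolated vertices covers every large $n$.
Our exponents strictly exceed $2/21$, $1/16$ and $1/8$, so the bounds of
\cite{LVWX22} hold in this stronger form too.

\paragraph{Recovering the Earlier Product Graphs.}
Theorem~\ref{thm:alt} also yields the two structural theorems of
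\cite{LVWX22}. For their parameters $D$ and $\rho$ (the radius of the ball),
take $d\in\{2,3\}$, $L=dD$ and $r=\lceil\rho^{2/3}\rceil$. The out-degree and
the number of critical paths per starting vertex then have the same order as
theirs. Our layers have $\Theta(D^{d+1}\rho^{2(d+2)/3})$ vertices, against
their $\Theta((D\rho)^{d+1})$, so disjoint copies of $\Galt$ reproduce their
counts. By Claim~\ref{claim:unique}, two distinct critical paths that meet do
so in a single subpath. By Claim~\ref{claim:overlap}, it has fewer than $d$
edges.

\paragraph{The Number of Counters.}
Two counters already suffice for all three bounds of \cite{LVWX22}. With
$d=2$, the choice $r=CL+1$ in Lemma~\ref{lem:shortcut} gives exponent $1/8$,
and the choice $r=100CL^2$ in Lemma~\ref{lem:size} gives exponent $1/15$ for
emulators. More than three counters do not help in these arguments.
Lemma~\ref{lem:shortcut} needs $r^{d-1}>L$, which gives the exponent
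$(d-1)/(d^2+2d)$, largest at $d=3$. Lemma~\ref{lem:size} needs $r\ge L$, which
limits the exponent to $1/(2d+6)$.

\end{document}
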